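\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\X}{{\mathscr X}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Hr}{{\mathrm H}}
\newcommand{\sG}{{\mathsf G}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
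\newcommand{\sHom}{{\mathcal H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\depth}{depth}

\title{Algebraization along Partially Ample Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We apply duality on formal schemes to the algebraization of formal sheaves.
Let $X$ be an $n$-dimensional projective scheme over a field, and let $\X$ be
its completion along an effective $q$-ample Cartier divisor. If $n\ge 2q+3$,
we show that completion is an equivalence between the reflexive coherent
sheaves on $X$ and those on $\X$. There is no condition on the characteristic
or on the singularities. The case $q=0$ contains Grothendieck's effective
Lefschetz theorem for normal varieties. The proof rests on a K\"unneth formula,
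valid in codimension one, for pairings between quasi-coherent complexes on
projective space.

The bound is sharp for every $q$. The examples which show this also prove that,
for every $d\ge2$, the local algebraization theorem for ideals with $d$
generators does not extend to ideals of cohomological dimension $d$. This
settles a question left open in the Stacks Project.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{\bf Introduction}

This paper uses the duality theory of formal schemes, as developed by Alonso,
Jerem\'{\i}as and Lipman \cite{AJL1,AJL2} and by Sastry \cite{Sa}, to prove that
certain formal sheaves are algebraic.

The main result can be stated without that theory. A Cartier divisor $D$ on a
projective scheme $X$ is \emph{$q$-ample} if for every coherent sheaf $\M$ one has
\[
\Hr^i(X,\M(jD))=0\qquad(i>q,\ j\gg0).
\]
This is the ``naive'' $q$-ampleness of Totaro \cite{To}, and $0$-ample means ample.
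Suppose, for this paragraph, that $X$ is a normal variety and that $D$ is
effective and $q$-ample. We prove that \emph{if $\dim X\ge 2q+3$, then every
reflexive coherent sheaf on the completion of $X$ along $D$ comes from a unique
reflexive sheaf on $X$}. In dimension $2q+2$ this fails, even for line bundles
with $X$ and $D$ smooth.

The question arises naturally from \cite{Sa}. If $\kappa\colon\X\to X$ is the
completion map, then the functor $\kappa^\sharp$ on Cousin complexes takes
sections with support in $D$ \cite[\S\,5.2]{Sa}. A coherent sheaf on $\X$ has a
dual Cousin complex, and one would like to know when this complex is
$\kappa^\sharp$ of the dual of a coherent sheaf on $X$. That is the problem of
algebraization in dual form.

For ample $D$ the basic theorem is Grothendieck's \cite{SGA2}. It was extended by
Mich\`ele Raynaud \cite{Ra}, by Faltings \cite{Fa1}, and in the Stacks Project
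\cite{St}. These results ask that the subscheme be defined by few equations, or
that its complement be affine. Faltings also treated subvarieties of small
codimension in homogeneous spaces \cite{Fa2}, where the positivity of the diagonal
takes the place of equations. By contrast, the comparison of formal and algebraic
\emph{cohomology} of an algebraic sheaf needs only a bound on the cohomological
dimension of the complement \cite{Ha,Og}. Ottem \cite{Ot} deduced from such a bound
a Lefschetz theorem with rational coefficients for $q$-ample divisors. It is natural
to hope that existence theorems behave in the same way, and \cite{St} leaves open
whether they do. We shall see that they do not, and that for $q$-ample divisors
the correct range is the one familiar from the theorem of Barth and Larsen
\cite{BL}.

Here are the results in more detail.

1) (The K\"unneth formula.) Let $\G$ and $\cH$ be quasi-coherent complexes on
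$\bbP^n$ whose cohomology groups obey Serre's finiteness and vanishing theorems
in degrees above $g$ and $h$ respectively, where $g+h<n$. Under a mild further
condition, every pairing $\G\Lotimes\cH\to\cO$ is, in codimension one, a finite sum
of products of linear forms (Theorem~\ref{thm:kunneth}).

2) (The Existence Theorem.) Let $X$ be projective of pure dimension $n$ over any
field, and let $D$ be an effective $q$-ample divisor with $n\ge2q+3$. Then
completion along $D$ is an equivalence on reflexive sheaves
(Theorem~\ref{thm:main}). Reflexivity is taken with respect to the canonical
sheaf, so $X$ need not be normal or reduced. If we assume only that
$X\smallsetminus D$ has cohomological dimension at most $q$, we obtain a necessary
and sufficient condition for algebraization (Theorem~\ref{thm:criterion}).

3) (Lefschetz theorems.) In the same range Grothendieck's condition
$\mathrm{Leff}$ holds, for $X$ normal, along any subscheme $Y$ whose blow-up has
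$q$-ample exceptional divisor. If $X$ is smooth, then $Y$ and $X$ have the same
\'etale fundamental group (Corollary~\ref{cor:leff}).

4) (Sharpness.) For every $q\ge0$ there is a counterexample of dimension $2q+2$
(Theorem~\ref{thm:sharp}).

5) (Cohomological dimension.) Let $I$ be an ideal in a complete local ring $A$.
By \cite{St}, a coherent formal module on the punctured spectrum which satisfies
the ``$(d+1,d+2)$-inequalities'' is algebraizable if $I$ has $d$ generators up to
radical, or if $\cd(A,I)=d=1$. For each $d\ge2$ we show that the hypothesis
$\cd(A,I)=d$ is not enough (Theorem~\ref{thm:local}).

The idea of the proof is as follows. A formal sheaf $\E$ and its dual give two
torsion complexes on $X$, which we push down to $\bbP^n$. The trace defines a
pairing between them. By duality, linear forms on these complexes are global
sections of formal sheaves. Thus 1) expresses the identity map of $\E$ through
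global sections, and in particular shows that $\E$ has many sections. The general
strategy of passing to a product in order to reach the range of Barth and Larsen
goes back to Fulton and Hansen \cite{FH} and to Faltings \cite{Fa2}. In our argument
the diagonal of $X$ needs no positivity.

One question is not settled here. The rings in 5) have dimension $2d+1$, and we
do not know whether a bound on cohomological dimension alone suffices once the
dimension is at least $2d+2$.

\subsection{Conventions}\label{ss:conv}
The following notation is in force in Sections 2--4.
\begin{enumerate}
\item $k$ is a field, $X$ is a projective $k$-scheme of pure dimension $n\ge 2$,
and $D$ is an effective Cartier divisor on $X$. The completion of $X$ along $D$ is
$\X$, and that of a coherent sheaf $\M$ is $\widehat\M$. We regard
$\cO_\X$-modules as $\cO_X$-modules when convenient.
\item $P=k[t_0,\dots,t_n]$, $\fm=(t_0,\dots,t_n)$ and $\bbP=\operatorname{Proj}P$. We
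fix a finite surjective map $\pi\colon X\to\bbP$ and put $\cO_X(1)=\pi^*\cO_\bbP(1)$.
A \emph{form} is a homogeneous element of $P$. The unit ideal has infinite height.
\item The internal degree on a graded $P$-module is called \emph{weight}. The word
\emph{degree} is kept for cohomological degree.
\item $\cd(V)$ is the cohomological dimension of a scheme $V$ for quasi-coherent
sheaves. A projective closed subscheme of $V$ has dimension at most $\cd(V)$.
\item For a complex $\G$ on $\bbP$ we write
\[
\Ext^i_*(\G)=\bigoplus_{a\in\mathbb Z}\Ext^i_\bbP(\G,\cO_\bbP(a)),
\qquad \Hom_*(\G)=\Ext^0_*(\G).
\]
For a sheaf $\E$ on $\X$ we write $\Gamma_*(\E)=\bigoplus_a\Hr^0(\X,\E(a))$.
\end{enumerate}

\section{\bf Duality on the completion}

In this section we attach a complex on $\bbP$ to each coherent sheaf on $\X$, and
we describe the linear forms and the natural pairing on such complexes. This is
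duality for the pseudo-finite map $\X\to\bbP$ (cf.~\cite{AJL2} and
\cite[\S\,8]{Sa}), put in the form we need.

\subsection{Reflexive sheaves}
Let $\cK=\pi^!\cO_\bbP$, so that $\pi_*\cK=\R\sHom(\pi_*\cO_X,\cO_\bbP)$. This is a
dualizing complex on $X$ with cohomology in degrees $\ge0$. Its cohomology sheaf
$\omega$ in degree $0$ is a twist of the canonical sheaf. For coherent sheaves $\M$
on $X$ and $\E$ on $\X$ put
\[
\M^\dagger=\sHom_X(\M,\omega),\qquad \E^\dagger=\sHom_\X(\E,\widehat\omega).
\]
A coherent sheaf is \emph{reflexive} if its natural map to its double
$\dagger$-dual is an isomorphism. This does not depend on $\pi$. If $X$ is normal
it is the usual notion, and vector bundles on $X$ or on $\X$ are then reflexive.
Since completion is flat, it commutes with $\dagger$.

\begin{lem}\label{lem:refl}
Let $\M$ be coherent on $X$ and let $\E$ be coherent on $\X$.
\begin{itemize}
\item[(a)] $\M^\dagger$ is reflexive.
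\item[(b)] Nonzero forms and local equations of $D$ are nonzerodivisors on
$\E^\dagger$. In particular $\Gamma_*(\E^\dagger)$ is a torsion-free $P$-module.
\item[(c)] Let $\E'\subset\E$ be a coherent subsheaf such that $\E/\E'$ is killed by
a homogeneous ideal of $P$ of height $\ge2$. Then $\E^\dagger\to\E'^\dagger$ is an
isomorphism.
\end{itemize}
\end{lem}

\begin{proof}
We have $\pi_*\M^\dagger=\sHom(\pi_*\M,\cO_\bbP)$, and the dual of a coherent sheaf on
$\bbP$ is reflexive. This gives (a). It also shows that $\pi_*\omega$ is reflexive.
Hence no nonzero subsheaf of $\omega$ has support of dimension $<n$, and two coprime
forms make a weakly regular sequence on $\omega$. Weakly regular sequences on
$\omega$ remain so on $\widehat\omega$, by flatness.

Part (b) follows, since $\E^\dagger$ embeds locally in a sum of copies of
$\widehat\omega$. In (c) the ideal contains two coprime forms, so
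$\mathcal Ext^i(\E/\E',\widehat\omega)=0$ for $i=0,1$.
\end{proof}

\subsection{Linear forms}
Let $\cO_X(*D)=\bigcup_j\cO_X(jD)$, and let $\T$ be the complex of flat modules
\[
\cO_X\longrightarrow\cO_X(*D)
\]
in degrees $0$ and $1$. It has an augmentation $\T\to\cO_X$. If $\E$ is coherent on
$\X$, the cohomology sheaves of $\E\otimes\T$ are unions of coherent sheaves on
thickenings of $D$. They are therefore quasi-coherent on $X$. Put
\[
\sG(\E)=\R\pi_*(\E\otimes\T).
\]
For $\M$ coherent on $X$, the map $\M\otimes\T\to\widehat\M\otimes\T$ is a
quasi-isomorphism. We thus have a trace
\[
\tau\colon\ \sG(\widehat\omega)\cong\R\pi_*(\omega\otimes\T)\longrightarrow
\pi_*\omega\longrightarrow\cO_\bbP .
\]
A section $u\in\Hr^0(\X,\E^\dagger(a))$ is a map $\E\to\widehat\omega(a)$, and it
defines
\[
\bar u=\tau(a)\circ\sG(u)\colon\ \sG(\E)\longrightarrow\cO_\bbP(a).
\]

\begin{prop}\label{prop:dual}
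For $\E$ coherent on $\X$ we have $\Ext^i_*(\sG(\E))=0$ for $i<0$, and $u\mapsto\bar u$
is an isomorphism of graded $P$-modules
\[
\Gamma_*(\E^\dagger)\xrightarrow{\ \sim\ }\Hom_*(\sG(\E)).
\]
\end{prop}

\begin{proof}
By twisting $\E$ we reduce to weight $0$. Duality for the finite map $\pi$ gives
\[
\R\Hom_\bbP(\sG(\E),\cO_\bbP)\cong\R\Hom_X(\E\otimes\T,\cK).
\]
Let $\Spec B\subset X$ be an affine open set on which $D$ has an equation $s$. Let
$\widehat B$ be the $s$-adic completion of $B$, let $E$ be the finite
$\widehat B$-module of sections of $\E$, and let $K$ be the complex of $B$-modules
corresponding to $\cK$. The complexes $[B\to B_s]$ and $[\widehat B\to\widehat B_s]$
are quasi-isomorphic. By Greenlees--May duality \cite{GM,AJL1}, their derived
$\Hom$ into $K$ is the completion $\widehat B\otimes_BK$. Adjunction now gives
\[
\R\Hom_B([E\to E_s],K)\cong\R\Hom_{\widehat B}(E,\widehat B\otimes_BK).
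\]
The right side has no cohomology in negative degrees. Its $\Hr^0$ is the module
of sections of $\E^\dagger$, and the identification is the one induced by
$u\mapsto\bar u$. Hence $\R\sHom_X(\E\otimes\T,\cK)$ has no cohomology sheaves in
negative degrees, and its cohomology sheaf in degree $0$ is $\E^\dagger$. Taking
hypercohomology finishes the proof.
\end{proof}

The following consequence is a form of the well known relation between
Grothendieck's condition $\mathrm{Lef}$ and cohomological dimension
(cf.~\cite[Chapter IV]{Ha}).

\begin{cor}\label{cor:lef}
Suppose $\cd(X\smallsetminus D)\le n-2$. If $\M$ and $\N$ are coherent on $X$ and
$\N$ is reflexive, then $\Hom_X(\M,\N)\to\Hom_\X(\widehat\M,\widehat\N)$ is bijective.
\end{cor}

\begin{proof}
Since $\sHom(\M,\N)=(\M\otimes\N^\dagger)^\dagger$, we may take $\N=\omega$. By
Proposition~\ref{prop:dual} the map is then
\[
\Hom_\bbP(\pi_*\M,\cO_\bbP)\longrightarrow\Hom_\bbP(\R\pi_*(\M\otimes\T),\cO_\bbP).
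\]
It suffices to show that $\Ext^i_\bbP(\pi_*\M(*D),\cO_\bbP)=0$ for $i=0,1$. By Serre
duality on $\bbP$, which holds for all quasi-coherent sheaves, this group is dual to
$\Hr^{n-i}(X\smallsetminus D,\M(-n-1))=0$.
\end{proof}

\subsection{The trace pairing}
Let $\E$ be reflexive on $\X$ and put $\F=\E^\dagger$, so that $\E=\F^\dagger$. Write
$\langle\ ,\ \rangle\colon\E\otimes\F\to\widehat\omega$ for evaluation. Together with
the map $\T\otimes\T\to\T$ given by the augmentation, it induces a pairing
\[
\beta\colon\ \sG(\E)\Lotimes_{\cO_\bbP}\sG(\F)\longrightarrow\sG(\widehat\omega)
\xrightarrow{\ \tau\ }\cO_\bbP .
\]

\begin{lem}\label{lem:identity}
Let $f$ be a nonzero form. Suppose that
\begin{equation}\label{eq:decomp}
f\beta=\sum_{i=1}^m\bar u_i\otimes\bar v_i
\end{equation}
for homogeneous $u_i\in\Gamma_*(\F)$ and $v_i\in\Gamma_*(\E)$ of weights $a_i$ and
$b_i$. Then the map $(u_i)\colon\E\to\bigoplus\widehat\omega(a_i)$ is injective, and
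$f$ kills the cokernel of the map $(v_i)\colon\bigoplus\cO_\X(-b_i)\to\E$.
\end{lem}

\begin{proof}
Both statements can be checked after completing at the closed points of $D$.
Fix a closed point $z\in\pi(D)$. Choose an affine neighbourhood $\Spec A$ of $z$ on
which $\cO_\bbP(1)$ is trivial, and on whose preimage $\Spec B$ the divisor $D$ has an
equation $s$. Keep the notation of the proof of Proposition~\ref{prop:dual}, and put
\[
A'=\widehat\cO_{\bbP,z},\qquad B'=\prod_{y\in D\cap\pi^{-1}(z)}\widehat\cO_{X,y}.
\]
Then $B'$ is the $\fm_z$-adic completion of $\widehat B$. It is a direct factor of the
finite $A'$-algebra $A'\otimes_AB$. Let $E'$, $F'$ and $\omega'$ be the $B'$-modules
defined by $\E$, $\F$ and $\widehat\omega$. We have $\omega'=\Hom_{A'}(B',A')$, and we
write $\tr\colon\omega'\to A'$ for evaluation at $1$. Since $\E=\F^\dagger$, the bilinear
form $\tr\langle\ ,\ \rangle$ identifies $E'$ with $\Hom_{A'}(F',A')$.

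Over $\Spec A$ the complex $\sG(\E)$ is $[E\to E_s]$. The element $s$ is nilpotent in
$\widehat B/\fm_z\widehat B$, so $E_s\Lotimes_AA/\fm_z=0$. Consequently the derived
$\fm_z$-adic completion of $E_s$ is zero, and the augmentation identifies the
derived completion of $\sG(\E)$ with $E'$. The same applies to $\F$ and to
$\widehat\omega$. Under these identifications $\tau$ becomes $\tr$, and $\beta$ induces
the form $\tr\langle\ ,\ \rangle$. So \eqref{eq:decomp} gives
\[
f\,\tr\langle e,\lambda\rangle=\sum_i\tr\langle e,u_i\rangle\,\tr\langle v_i,\lambda\rangle
\qquad(e\in E',\ \lambda\in F').
\]
As this holds for all $\lambda$, we obtain
\[
fe=\sum_i\tr\langle e,u_i\rangle\,v_i\qquad(e\in E').
\]
Thus $fE'$ lies in the span of the $v_i$. If all the $u_i$ kill $e$, then $fe=0$, and
so $e=0$ by Lemma~\ref{lem:refl}(b) and flatness.
\end{proof}

\section{\bf A K\"unneth formula on projective space}

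We now look for decompositions of the form \eqref{eq:decomp}. This section concerns
only $\bbP$ and $P$. All complexes of $P$-modules are graded and have bounded
cohomology. We write $M^*=\R\Hom_P(M,P)$ for the graded derived dual, and $V^\vee$ for
the graded $k$-linear dual.

\subsection{Duals of tensor products}
Call a complex \emph{small} if its total cohomology is finite dimensional in each
weight and zero in all large weights. Call it \emph{positive} if its cohomology is
zero in all sufficiently negative weights.

Each of these two classes is closed under cones and under $\otimes_k$. Each is
also closed under $\Lotimes_P$. Indeed, the Koszul resolution of $P$ over
$P\otimes_kP$ gives $M\Lotimes_PN$ a finite filtration whose quotients are shifts and
twists of $M\otimes_kN$.

\begin{lem}\label{lem:nak}
A positive complex $M$ with $k\Lotimes_PM=0$ is zero.
\end{lem}

\begin{proof}
If $M$ is positive and nonzero, then $t_i$ does not act surjectively on its
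cohomology. So the cone of $t_i\colon M(-1)\to M$ is again positive and nonzero.
Taking these cones for $i=0,\dots,n$ in turn produces $k\Lotimes_PM$.
\end{proof}

\begin{prop}\label{prop:tensor}
If $\R\Gamma_\fm M$ and $\R\Gamma_\fm N$ are small, then the natural map
\[
M^*\Lotimes_PN^*\longrightarrow(M\Lotimes_PN)^*
\]
is an isomorphism.
\end{prop}

\begin{proof}
For any complex $L$ we have $\R\Gamma_\fm L=L\Lotimes_P\R\Gamma_\fm P$. This gives graded
local duality,
\[
L^*\cong(\R\Gamma_\fm L)^\vee(n+1)[-n-1],
\]
with no finiteness condition on $L$. Hence $L^*$ is positive whenever
$\R\Gamma_\fm L$ is small. This applies to $M$ and $N$. It also applies to
$M\Lotimes_PN$, because
\[
\R\Gamma_\fm(M\Lotimes_PN)\cong\R\Gamma_\fm M\Lotimes_P\R\Gamma_\fm N.
\]
So the source and target of our map are positive. By Lemma~\ref{lem:nak} it is
enough to show that the map becomes an isomorphism on applying $k\Lotimes_P-$.

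Put $V=k\Lotimes_PM$ and $W=k\Lotimes_PN$. These complexes are small, since
$V\cong k\Lotimes_P\R\Gamma_\fm M$, and similarly for $W$. As $k$ is a perfect complex
over $P$, we have
\[
k\Lotimes_PL^*\cong\R\Hom_P(L,k)\cong(k\Lotimes_PL)^\vee
\]
for every $L$. Our map therefore becomes the natural map
\[
V^\vee\otimes_kW^\vee\longrightarrow(V\otimes_kW)^\vee .
\]
In each weight, the cohomology of $V\otimes_kW$ is a finite sum of tensor products of
finite dimensional spaces. So this map is an isomorphism.
\end{proof}

\subsection{Pairings in codimension one}

\begin{defn}
Let $g\ge0$. A complex $\G$ on $\bbP$ with bounded quasi-coherent cohomology is
\emph{$g$-finite} if, for every $i>g$, the space $\Hr^i(\bbP,\G(a))$ is finite
dimensional for all $a$ and zero for $a\gg0$.
\end{defn}

\begin{thm}\label{thm:kunneth}
Let $\G$ be $g$-finite and let $\cH$ be $h$-finite, where $g+h<n$. Assume that
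$\Ext^i_*(\G)=\Ext^i_*(\cH)=0$ for $i<0$, and that $\Hom_*(\G)$ and $\Hom_*(\cH)$ are
torsion-free over $P$. Then the product map
\begin{equation}\label{eq:product}
\Hom_*(\G)\otimes_P\Hom_*(\cH)\longrightarrow\Hom_*(\G\Lotimes\cH)
\end{equation}
is an isomorphism at every prime of $P$ of height at most one.
\end{thm}

\begin{proof}
Sheafification $L\mapsto\widetilde L$ is exact and commutes with derived tensor
products. Its right adjoint is $\R\Gamma_*=\bigoplus_a\R\Gamma(\bbP,-(a))$. Put
\[
M=\tau_{\le g}\R\Gamma_*\G,\qquad C=\tau_{>g}\R\Gamma_*\G .
\]
By hypothesis $C$ is small. In particular its cohomology is $\fm$-power torsion,
so $\widetilde C=0$ and $\widetilde M\cong\G$. Since $\R\Gamma_\fm\R\Gamma_*\G=0$, the
complex $\R\Gamma_\fm M\cong C[-1]$ is small. In the same way
$N=\tau_{\le h}\R\Gamma_*\cH$ satisfies $\widetilde N\cong\cH$, and $\R\Gamma_\fm N$ is
small. So Proposition~\ref{prop:tensor} applies to $M$ and $N$.

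The cone of $P\to\R\Gamma_*\cO_\bbP$ has cohomology only in degree $n$. Therefore, if
$L$ has cohomology only in degrees $<n$, sheafification induces isomorphisms
\[
\Hr^i(L^*)\xrightarrow{\ \sim\ }\Ext^i_*(\widetilde L)\qquad(i\le0).
\]
This holds for $M$ and for $N$. Because $g+h<n$, it also holds for $M\Lotimes_PN$. We
conclude that $M^*$ and $N^*$ have no cohomology in negative degrees, and that their
cohomology modules in degree $0$ are torsion-free. Moreover, by
Proposition~\ref{prop:tensor}, the map \eqref{eq:product} is identified with
\[
\Hr^0(M^*)\otimes_P\Hr^0(N^*)\longrightarrow\Hr^0(M^*\Lotimes_PN^*).
\]
Let $\fp$ have height at most one, so that $P_\fp$ is a field or a discrete valuation
ring. By the classical K\"unneth sequence, the last map is injective at $\fp$, with
cokernel
\[
\Tor_1^P(\Hr^0M^*,\Hr^1N^*)_\fp\oplus\Tor_1^P(\Hr^1M^*,\Hr^0N^*)_\fp .
\]
Both terms vanish, because torsion-free $P_\fp$-modules are flat.
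\end{proof}

\section{\bf The Existence Theorem}

We first combine the last two sections to obtain a criterion for algebraization.
We then check that the criterion always holds when $D$ is $q$-ample.

\subsection{A criterion}

\begin{thm}\label{thm:criterion}
Suppose that $\cd(X\smallsetminus D)\le q$ and $n\ge2q+3$, where $q\ge0$. For a
reflexive sheaf $\E$ on $\X$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\E$ is the completion of a reflexive sheaf on $X$.
\item[(ii)] The complexes $\sG(\E)$ and $\sG(\E^\dagger)$ are $(q+1)$-finite.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). For $\M$ coherent on $X$ and $i>q+1$, the bound on
cohomological dimension gives
\[
\Hr^i(\bbP,\sG(\widehat\M)(a))=\Hr^i_D(X,\M(a))\cong\Hr^i(X,\M(a)).
\]
So $\sG(\widehat\M)$ is $(q+1)$-finite by Serre's theorems. Both $\E$ and $\E^\dagger$
are of the form $\widehat\M$.

(ii)$\Rightarrow$(i). By Proposition~\ref{prop:dual} and Lemma~\ref{lem:refl}(b), we may
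apply Theorem~\ref{thm:kunneth} to $\sG(\E)$ and $\sG(\E^\dagger)$, with $g=h=q+1$. Let
$\fa$ be the set of $f\in P$ such that $f\beta$ lies in the image of
\eqref{eq:product}. This is a homogeneous ideal, and by that theorem it has height
at least two.

By Proposition~\ref{prop:dual}, each form $f\in\fa$ satisfies an equation
\eqref{eq:decomp}. Choose such an equation for each member of a finite set of forms
generating $\fa$, and collect all the sections that occur.
Lemma~\ref{lem:identity} gives maps
\[
\bigoplus_i\cO_\X(-b_i)\xrightarrow{\ v\ }\E\xrightarrow{\ u\ }
\bigoplus_i\widehat\omega(a_i)
\]
such that $u$ is injective and $\fa$ kills the cokernel of $v$.

Since $q\le n-2$, Corollary~\ref{cor:lef} shows that $uv$ is the completion of a map
of coherent sheaves on $X$. Let $\M$ be the image of that map. Completion is exact
and $u$ is injective, so $\widehat\M$ is isomorphic to the image of $v$. By
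Lemma~\ref{lem:refl}(c) we get $\E^\dagger\cong\widehat\M^{\,\dagger}$. Hence
$\E\cong\E^{\dagger\dagger}$ is the completion of $\M^{\dagger\dagger}$, which is
reflexive by Lemma~\ref{lem:refl}(a).
\end{proof}

\subsection{Partially ample divisors}
The next lemma uses the partial version of Castelnuovo--Mumford regularity found
in \cite{To}.

\begin{lem}\label{lem:uniform}
Suppose $D$ is $q$-ample and $\N$ is coherent on $X$. Then there is an integer $a_0$
such that
\[
\Hr^i(X,\N(jD)(a))=0\qquad(i>q,\ j\ge1,\ a\ge a_0).
\]
\end{lem}

\begin{proof}
Say that a coherent sheaf $\M$ is $q$-regular if $\Hr^{q+i}(X,\M(-i))=0$ for all
$i\ge1$. The Koszul complex on $t_0,\dots,t_n$ gives a finite left resolution of
$\M(1-i)$ whose $r$th term, for $r\ge0$, is a sum of copies of $\M(-i-r)$. So if $\M$ is
$q$-regular, then so is $\M(1)$. By induction, $\Hr^i(X,\M(a))=0$ for $i>q$ and $a\ge0$.

Only finitely many vanishing conditions are involved in $q$-regularity. Hence
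$\N(jD)$ is $q$-regular for all but finitely many $j\ge1$. For the remaining $j$ we use
Serre vanishing.
\end{proof}

\begin{thm}[Existence Theorem]\label{thm:main}
Let $X$ be a projective scheme of pure dimension $n$ over a field, and let $\X$ be
its completion along an effective $q$-ample Cartier divisor $D$. If $n\ge2q+3$, then
$\M\mapsto\widehat\M$ is an equivalence from the category of reflexive coherent sheaves
on $X$ to the category of reflexive coherent sheaves on $\X$.
\end{thm}

\begin{proof}
For coherent $\M$ we have
$\Hr^i(X\smallsetminus D,\M)=\varinjlim_j\Hr^i(X,\M(jD))$. It follows that
$\cd(X\smallsetminus D)\le q$, and the functor is fully faithful by
Corollary~\ref{cor:lef}. By Theorem~\ref{thm:criterion}, it remains to show that
$\sG(\E)$ is $(q+1)$-finite for every reflexive $\E$ on $\X$.

Local equations of $D$ are nonzerodivisors on $\E$, by Lemma~\ref{lem:refl}(b). So
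$\E\otimes\T\cong(\E(*D)/\E)[-1]$. The sheaf $\E(*D)/\E$ is the union of the coherent
subsheaves $\E(jD)/\E$. The successive quotients are the sheaves $\N(jD)$ for $j\ge1$,
where $\N=\E/\E(-D)$ is coherent on $X$. Cohomology commutes with this union, so
\[
\dim_k\Hr^{i+1}(\bbP,\sG(\E)(a))\le\sum_{j\ge1}\dim_k\Hr^i(X,\N(jD)(a)).
\]
Let $i>q$. For fixed $a$ the sum has only finitely many nonzero terms, because $D$ is
$q$-ample. For $a\gg0$ it is zero, by Lemma~\ref{lem:uniform}.
\end{proof}

\subsection{Lefschetz theorems}
Let $Y$ be a closed subscheme of $X$, and write $X_{/Y}$ for the completion along
$Y$. Recall from \cite[Expos\'e X]{SGA2} that $\mathrm{Leff}(X,Y)$ consists of two
conditions. The first is that $\Hr^0(W,\M)=\Hr^0(X_{/Y},\widehat\M)$ for every vector
bundle $\M$ on an open set $W\supset Y$. The second is that every vector bundle on
$X_{/Y}$ is of the form $\widehat\M$ for some such $W$ and $\M$.

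\begin{cor}\label{cor:leff}
Let $X$ be a normal projective variety of dimension $n$, and let $Y\subsetneq X$ be a
closed subscheme whose blow-up has $q$-ample exceptional divisor. If $n\ge2q+3$,
then $\mathrm{Leff}(X,Y)$ holds. If moreover $X$ is smooth, then
\[
\pi_1^{\mathrm{et}}(Y)\xrightarrow{\ \sim\ }\pi_1^{\mathrm{et}}(X)
\qquad\text{and}\qquad
\Pic(X)\xrightarrow{\ \sim\ }\Pic(X_{/Y}).
\]
\end{cor}

\begin{proof}
Let $\mu\colon X'\to X$ be the normalized blow-up, with exceptional divisor $D'$.
Finite pullback preserves $q$-ampleness, so Theorem~\ref{thm:main} applies to
$(X',D')$. We have $\mu_*\cO_{X'}=\cO_X$, and $\mu_*$ commutes with completion on
coherent sheaves \cite[4.1.5]{EGA3}.

Let $\E$ be a vector bundle on $X_{/Y}$. Its pullback is the completion of a coherent
sheaf $\M'$ on $X'$. By the projection formula $\E$ is the completion of $\mu_*\M'$,
which is therefore locally free near $Y$.

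Next let $\M$ be a vector bundle on $W\supset Y$. The complement of $\mu^{-1}W$ is a
projective subset of $X'\smallsetminus D'$, so it has dimension at most $q\le n-2$.
Hence $\mu^*\M$ extends to a reflexive sheaf on $X'$ with the same global sections.
Full faithfulness in Theorem~\ref{thm:main} and the projection formula now give
$\Hr^0(W,\M)=\Hr^0(X_{/Y},\widehat\M)$. This proves $\mathrm{Leff}(X,Y)$. In particular
$Y$ is connected.

Finite \'etale covers of $Y$ lift uniquely to $X_{/Y}$. So $\mathrm{Leff}$ identifies them
with finite \'etale covers of open neighbourhoods $W$ of $Y$, taken up to shrinking
$W$. It likewise identifies $\Pic(X_{/Y})$ with $\varinjlim_W\Pic(W)$. Each
$X\smallsetminus W$ has codimension at least two. If $X$ is smooth, then line bundles
on $W$ extend uniquely to $X$, and so do finite \'etale covers, by purity of the
branch locus.
\end{proof}

\begin{rem}
Ottem \cite{Ot} calls a subscheme of codimension $r$ \emph{ample} if the exceptional
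divisor of its blow-up is $(r-1)$-ample. The corollary applies to every such
subscheme with $\dim Y>r$. It need not be reduced, nor a local complete
intersection.
\end{rem}

\section{\bf Sharpness and cohomological dimension}

In this section $k=\mathbb C$. The examples come from Veronese varieties, for which
the gap between rational and integral Lefschetz properties is well known
(cf.~\cite{Og,Ot}). Blowing up turns the subvariety into a divisor without changing
its complement. This is what makes the depth inequalities of \cite{St} hold.

\subsection{Projective examples}
We use two published results on a smooth connected subvariety $Y\subset\bbP^N$ of
codimension $r$. By Ogus \cite[Theorem 4.4]{Og}, if the restriction
$\Hr^i(\bbP^N,\mathbb C)\to\Hr^i(Y,\mathbb C)$ is bijective for $i<\dim Y$, then
$\cd(\bbP^N\smallsetminus Y)=r-1$. By Ottem \cite[Theorem 5.4]{Ot}, this equality and the
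ampleness of the normal bundle imply that the exceptional divisor of the blow-up
along $Y$ is $(r-1)$-ample.

\begin{thm}\label{thm:sharp}
For every $d\ge1$ there exist a smooth projective variety $X$ of dimension $2d$, a
smooth $(d-1)$-ample divisor $D\subset X$ with $\cd(X\smallsetminus D)=d-1$, and a line
bundle $\cL$ on the completion $\X$ along $D$, such that
\[
\Hr^0(\X,\cL\otimes\widehat\M)=0
\]
for every line bundle $\M$ on $X$. In particular $\cL$ is not the completion of any
coherent sheaf on $X$.
\end{thm}

\begin{proof}
The secant variety of the quadratic Veronese embedding of $\bbP^d$ is the variety
of symmetric matrices of rank at most two, which has dimension $2d$. A general
projection therefore embeds $Y=\bbP^d$ in $\bbP^{2d}$, with
$\cO(1)|_Y\cong\cO_{\bbP^d}(2)$. Let $X$ be the blow-up along $Y$, let $D$ be the
exceptional divisor, and let $H$ be the pullback of a hyperplane. The assertions
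about $D$ follow from the two results just quoted.

Since $2$ is invertible, a square root of a unit lifts uniquely across a nilpotent
thickening. Applied to transition functions, this shows that the square root
$\cO_{\bbP^d}(1)$ of $\cO(1)|_Y$ extends to a square root of $\cO(1)$ on the completion
of $\bbP^{2d}$ along $Y$. Let $\cL$ be its pullback to $\X$. Then
$\cL^{\otimes2}\cong\cO_\X(H)$.

Suppose $\sigma$ is a nonzero section of $\cL\otimes\widehat\M$. By
Corollary~\ref{cor:lef}, $\sigma^2$ comes from a nonzero section of
$\M^{\otimes2}(H)$ on $X$. The divisor $Z$ of this section has odd degree on the strict
transform of a general line. So some component $Z_0$ of $Z$ has odd multiplicity.
Since $\dim Z_0=2d-1>\cd(X\smallsetminus D)$, there is a closed point $x\in Z_0\cap D$.

A local equation of $Z_{\mathrm{red}}$ remains square-free in the factorial ring
$\widehat\cO_{X,x}$, since reduced local rings of varieties have reduced completions.
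Hence a local equation of $Z$ has a prime factor of odd multiplicity in that ring.
But this equation is a unit times $\sigma^2$, which is a contradiction.

Finally, the completion of a coherent sheaf on $X$ becomes globally generated
after a sufficiently ample twist. So $\cL$ is not such a completion.
\end{proof}

Taking $d=q+1$, we see that Theorem~\ref{thm:main} fails in dimension $2q+2$ for every
$q\ge0$.

\subsection{Local examples}
Let $A$ be a complete noetherian local ring with punctured spectrum $U$, and let
$I\subset A$ be an ideal. Write $\cd(A,I)$ for the largest $i$ such that
$\Hr^i_I(A)\ne0$. Let $\F$ be a coherent sheaf on the completion $\widehat U$ of $U$
along $V(I)$.

For $y\in U\cap V(I)$ put $\delta(y)=\dim\overline{\{y\}}$, and let $F_y$ be the finite
$\widehat\cO_{U,y}$-module defined by $\F$. The $(a,b)$-inequalities of \cite{St} are
conditions indexed by such points $y$ and by the primes
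$\fp\subset\widehat\cO_{U,y}$ which do not contain $I$. They are implied by the following
two conditions:
\begin{enumerate}
\item[(A)] $\depth(F_y)_\fp+\delta(y)>a$ whenever $V(\fp)\cap V(I)$ is the closed point;
\item[(B)] $\depth(F_y)_\fp+\dim(\widehat\cO_{U,y}/\fp)+\delta(y)>b$ for all $y$ and $\fp$.
\end{enumerate}

\begin{thm}\label{thm:local}
For every $d\ge2$ there exist a complete normal local domain $A$ of dimension $2d+1$
with an isolated singularity, an ideal $I$ with $\cd(A,I)=d$, and a line bundle $\F$
on $\widehat U$ with the following properties.
\begin{itemize}
\item[(a)] $\F$ satisfies the $(2d-1,2d)$-inequalities, and hence the
$(d+1,d+2)$-inequalities.
\item[(b)] $\F$ is not the completion of a coherent sheaf on $U$.
\end{itemize}
\end{thm}

\begin{proof}
Take $X$, $D$ and $\cL$ from Theorem~\ref{thm:sharp}. Choose a very ample line bundle
$\cO_X(1)$ whose section ring $R$ is generated in weight one, and let $J\subset R$ be the
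ideal of $D$. Let $A$ be the completion of $R$ at the vertex, and put $I=JA$. Then $A$
is a normal domain of dimension $2d+1$, the scheme $U$ is regular, and $I$ is
invertible on $U$. For $i\ge2$ we have
\[
\Hr^i_I(A)=A\otimes_R\bigoplus_{a\in\mathbb Z}\Hr^{i-1}(X\smallsetminus D,\cO_X(a)).
\]
Tensoring with $A$ kills no nonzero graded $R$-module, so $\cd(A,I)=d$. Let $\F$ be
the pullback of $\cL$ along the natural map $\widehat U\to\X$.

(a) The ring $\widehat\cO_{U,y}$ is regular of dimension $2d+1-\delta(y)$, and $F_y$ is
free. So the left side of (B) equals $2d+1$. In the situation of (A) we have
$\dim\widehat\cO_{U,y}/\fp=1$, because $I$ is locally principal. So the left side of (A)
equals $2d$. Since $d\ge2$, we have $2d-1\ge d+1$ and $2d\ge d+2$.

(b) Let $\cL_j$ be the restriction of $\cL$ to the divisor $jD$, and let $\F_j$ be its
pullback to $U$. The sheaf $\cL_j$ has no closed associated points, so
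$\bigoplus_a\Hr^0(X,\cL_j(a))$ is a finite $R$-module. Flat base change then gives
\[
\Hr^0(U,\F_j)=\prod_a\Hr^0(X,\cL_j(a)).
\]
Taking the inverse limit over $j$, we find
\[
\Hr^0(\widehat U,\F)=\prod_a\Hr^0(\X,\cL(a))=0.
\]
But $U$ is quasi-affine, so the completion of any coherent sheaf on $U$ is generated
by its global sections.
\end{proof}

\end{document}
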